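# The Provability Logics of Heyting Arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper describes the modal principles about provability in Heyting Arithmetic $\mathsf{HA}$ that can be established in a stronger metatheory. The first main result concerns all metatheories, classical or not, that prove reflection for $\mathsf{HA}$. Their provability logic arises from that of $\mathsf{HA}$ by adding reflection and the propositional logic of the metatheory, with a second sort of variables for $\Sigma_1$-sentences. The second concerns all metatheories that prove excluded middle for sentences. Their provability logics form exactly four families, which correspond one to one to the families in the classification theorem for Peano Arithmetic. In particular, Solovay's second theorem holds for $\mathsf{HA}$: the principles that are true under every arithmetical realization are axiomatized over the provability logic of $\mathsf{HA}$ by excluded middle and reflection, and they form a decidable set.

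## 1 Introduction

Which modal principles about provability in a theory can be established depends on the metatheory in which one reasons. For Peano Arithmetic $\mathsf{PA}$ this dependence is completely understood. Solovay (1976) proved that the principles provable in $\mathsf{PA}$ form the logic $\mathsf{GL}$, and that the true principles are obtained by adding reflection, $\Box p\to p$. Work of Artemov, Visser, Japaridze and Beklemishev then led to the classification theorem: as the metatheory varies, one obtains precisely the logics in four families $\mathsf{GL}_\alpha$, $\mathsf{D}_\alpha$, $\mathsf{S}_\alpha$ and $\mathsf{GL}^-_\alpha$ (Beklemishev, 1990; Artemov and Beklemishev, 2005).

Progress on Heyting Arithmetic has been much slower. Van der Giessen and Iemhoff (2020) studied intuitionistic strong Löb logic partly because so few provability logics of constructive theories had been identified. For $\mathsf{HA}$ itself the logic was then known for substitutions of $\Sigma_1$-sentences (Ardeshir and Mojtahedi, 2018; Visser and Zoethout, 2019). Since then, Mojtahedi (2022) has axiomatized the full provability logic of $\mathsf{HA}$, here called $\mathsf H$, and shown it to be decidable. This is the analogue of Solovay's first theorem.

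The logic $\mathsf H$ omits the principles that are true but not provable in $\mathsf{HA}$, such as the disjunction property $\Box(p\vee q)\to\Box p\vee\Box q$ (Friedman, 1975). Mojtahedi (2019) asks what these principles are. He gives the answer for $\Sigma_1$-substitutions, with $\mathsf{PA}$ or true arithmetic as the metatheory. To our knowledge both cases have remained open for arbitrary substitutions, and no classification has been available.

In this paper we settle these two cases as part of two general results. Write $\mathsf{PL}(U)$ for the provability logic of $\mathsf{HA}$ relative to a metatheory $U$. In Section 6 we prove that for every $U$ that contains reflection for $\mathsf{HA}$,

$$\mathsf{PL}(U)=\mathsf H+(\Box p\to p)+\Lambda^\Box(U).$$

Here $\Lambda^\Box(U)$ is the purely propositional logic of $U$, with boxed formulas in the place of $\Sigma_1$-sentences. The metatheory may be constructive, may contradict classical logic, and need not be recursively enumerable. For $\mathsf{HA}$ with uniform reflection the last summand disappears, which gives a constructive form of Solovay's second theorem.

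In Section 7 we classify the logics $\mathsf{PL}(U)$ for all $U$ that prove excluded middle for sentences. They form four families, and for $U\supseteq\mathsf{PA}$ the provability logics of $\mathsf{HA}$ and of $\mathsf{PA}$ relative to $U$ determine each other. The cases of $\mathsf{PA}$ and of true arithmetic follow, as does the decidability of the universal theory of the provability algebra of $\mathsf{HA}$.

The proofs rest on finite sets of types that we call states, and they combine several known ideas. States are closed under the tight predecessors familiar from admissible rules (Iemhoff, 2001; Jeřábek, 2007). They are extracted from arithmetic in Section 4 by a gluing lemma (Section 3), which uses the de Jongh translation (Visser, 2002) as a syntactic version of the construction of Smoryński (1973). In Section 5 they are put back into arithmetic. The Solovay function used there watches proofs in finite fragments, as in Berarducci (1990) and Ardeshir and Mojtahedi (2018). The valuation is a variant with parameters of the projective unifiers of Ghilardi (1999). Relative projectivity is also a key tool of Mojtahedi (2022).

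What allows us to treat stronger metatheories is that the realization can be steered from outside. Over reflection, boxes and variables can be made equivalent to any prescribed sentences that satisfy some necessary propositional constraints (Lemma 10). Mojtahedi's theorem supplies an axiomatization of $\mathsf H$, but none of our proofs depends on it.

## 2 Logics and theories

### 2.1 Arithmetic

The $\Sigma_1$-formulas are built from bounded formulas by $\wedge,\vee,\exists$. Let $\mathsf{HA}_m$ be $\mathsf{HA}$ with induction restricted to the axioms of Gödel number at most $m$ and a fixed, sufficiently large, finite set of further axioms. The formulas $\Box A$ and $\Box_mA$ express that $A$, with numerals for its free variables, is provable in $\mathsf{HA}$ and in $\mathsf{HA}_m$, respectively. Besides the formalized Löb theorem we use three standard facts (Friedman, 1978; Visser, 2002; they are collected in Mojtahedi, 2019). Each is provable in $\mathsf{PA}$ as a statement about all $m$, all sentences $A$ and all $\Sigma_1$-sentences $S,T$.

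- **(A1)** True $\Sigma_1$-sentences are provable in $\mathsf{HA}_0$, and $\mathsf{HA}\vdash S\to\Box_0S$.
- **(A2)** $\mathsf{HA}\vdash\Box_mA\to A$.
- **(A3)** If $\mathsf{PA}\vdash S\to T$, then $\mathsf{HA}\vdash S\to T$.

By (A3), implications between $\Sigma_1$-sentences can be proved by classical reasoning. We do so without further comment.

### 2.2 Provability logics

Modal formulas are built from variables and $\bot$ by $\wedge,\vee,\to,\Box$. Empty conjunctions are $\top$ and empty disjunctions are $\bot$. A *realization* $*$ maps variables to arithmetical sentences, commutes with the connectives and satisfies $(\Box\varphi)^*=\Box\varphi^*$.

A *metatheory* is any set $U$ of arithmetical sentences that contains $\mathsf{HA}$ and is closed under intuitionistic consequence. It is *reflecting* if it proves $\Box A\to A$ for all sentences $A$, and *classical* if it proves $A\vee\neg A$ for all sentences $A$. Define

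$$\mathsf{PL}(U)=\{\varphi\mid U\vdash\varphi^*\text{ for all realizations }*\},\qquad \mathsf H=\mathsf{PL}(\mathsf{HA}).$$

The logic $\mathsf H$ contains intuitionistic propositional logic $\mathsf{IPC}$ and the modal axioms of $\mathsf{GL}$, and is closed under necessitation. By $\mathsf L+\Delta$ we mean the closure of $\mathsf L\cup\Delta$ under substitution and modus ponens. Every $\mathsf{PL}(U)$ is closed under these two rules.

### 2.3 Types

Fix a finite set $\Phi$ of formulas that is closed under subformulas, and put $N=2^{|\Phi|}+1$. Let $\mathrm{Var}$ be the set of variables and $\mathrm{Bx}$ the set of boxed formulas in $\Phi$. Together they are the *atoms* of $\Phi$. For $b\subseteq\mathrm{Bx}$ let $b^-=\{\varphi\mid\Box\varphi\in b\}$.

A *type* is any subset $\tau$ of $\Phi$. Its *box part* is $b(\tau)=\tau\cap\mathrm{Bx}$. For a set of types $X$ we write $X\models\varphi$ if $\varphi$ belongs to every type in $X$, and likewise for sets of formulas. The formula that excludes $\tau$ is

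$$\bar\tau\;=\;\textstyle\bigwedge\tau\to\bigvee(\Phi\setminus\tau).$$

For $\Gamma,\Delta\subseteq\Phi$, cutting on the remaining formulas of $\Phi$ shows that $\mathsf{IPC}$ proves

$$\textstyle(\bigwedge\Gamma\to\bigvee\Delta)\leftrightarrow\bigwedge\{\bar\tau\mid\Gamma\subseteq\tau,\ \Delta\cap\tau=\varnothing\}.\tag{1}$$

Hence for $\varphi\in\Phi$ the logic $\mathsf H$ contains

$$\textstyle\Box\varphi\leftrightarrow\bigwedge\{\Box\bar\tau\mid\varphi\notin\tau\}.\tag{2}$$

A type $\tau$ is *tight over* a set of types $Z$ if $Z\models\tau$, $\bot\notin\tau$, and for the formulas in $\Phi$:

- $\varphi\wedge\psi\in\tau$ iff $\varphi\in\tau$ and $\psi\in\tau$;
- $\varphi\vee\psi\in\tau$ iff $\varphi\in\tau$ or $\psi\in\tau$;
- $\varphi\to\psi\in\tau$ iff $Z\models\varphi\to\psi$ and ($\varphi\notin\tau$ or $\psi\in\tau$).

Such a type is determined by $Z$ and by the atoms it contains. In a finite Kripke model for $\mathsf{IPC}$, with boxed formulas treated as variables, the type of a node is tight over the set of types of its proper successors.

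Given a realization $*$ and a $\Sigma_1$-sentence $S$, let

$$X(S)=\{\tau\mid\mathsf{HA}\nvdash S\to\bar\tau^*\}.$$

**Lemma 1.** $\mathsf{PA}$ proves that for every $S$, each $\tau\in X(S)$ is tight over $\{\rho\in X(S)\mid\rho\supsetneq\tau\}$.

**Proof** As $\bar\tau$ is not a theorem of $\mathsf{IPC}$, the clauses for $\bot,\wedge,\vee$ hold, and so does the direction from left to right for $\to$. Suppose $\varphi\to\psi\in\Phi\setminus\tau$. Then $\psi\notin\tau$, so it remains to treat the case $\varphi\notin\tau$. Since $\tau\in X(S)$, we have $\mathsf{HA}\nvdash S\to(\bigwedge\tau\wedge\varphi\to\psi)^*$. By (1) some $\rho\in X(S)$ contains $\tau\cup\{\varphi\}$ and omits $\psi$. Thus $\rho\supsetneq\tau$ and $\varphi\to\psi\notin\rho$. $\dashv$

## 3 Gluing

The following lemma is used both to extract states from arithmetic and to realize them.

**Lemma 2 (Gluing).** Let $*$ be a realization, $\Theta$ a set of atoms whose realizations are $\Sigma_1$, $b\subseteq\Theta$, and $Z$ a set of types. $\mathsf{PA}$ proves the following for every $\Sigma_1$-sentence $S$. If $\mathsf{HA}\vdash S\to\bar\tau^*$ for every $\tau$ that is tight over $Z$ and satisfies $\tau\cap\Theta=b$, then for some $m$,

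$$\mathsf{HA}\vdash S\wedge(\textstyle\bigwedge b)^*\to(\bigvee(\Theta\setminus b))^*\vee\bigvee_{\rho\in Z}\Box_m\bar\rho^*.$$

**Proof** Choose $m$ such that $\mathsf{HA}_m$ proves the finitely many sentences $S\to\bar\tau^*$ of the hypothesis. Let $D=\bigvee_{\rho\in Z}(\bigwedge\rho)^*$ and let $P(A)$ be $\Box_m(D\to A)$. The de Jongh translation $A^\circ$ fixes atomic formulas, commutes with $\wedge,\vee,\exists$, and satisfies

$$(A\to B)^\circ=(A^\circ\to B^\circ)\wedge P(A\to B),\qquad(\forall xA)^\circ=\forall xA^\circ\wedge P(\forall xA).$$

It has the following properties.

1. $\mathsf{PA}\vdash A^\circ\to P(A)$.
2. $\mathsf{PA}\vdash T^\circ\leftrightarrow T$ for all $\Sigma_1$-formulas $T$.
3. If $\mathsf{HA}_m\vdash A$, then $\mathsf{PA}\vdash A^\circ$.

The first two follow by induction on formulas, because $P$ holds of the true $\Sigma_1$-sentences and is closed under consequence in $\mathsf{HA}_m$. For the third, one shows by induction on natural deductions that $\Gamma\vdash A$ in $\mathsf{HA}_m$ implies $\Gamma^\circ\vdash A^\circ$ in $\mathsf{PA}$. In the introduction rules for $\to$ and $\forall$ the extra conjunct comes from 1, applied to $\Gamma$. The translation of an induction axiom of $\mathsf{HA}_m$ for $A(x)$ is proved by induction on $A^\circ(x)$, and the axiom itself supplies the conjuncts involving $P$.

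Now reason in $\mathsf{PA}$, assuming that the antecedent of the desired implication is true and its consequent false. For $\varphi\in\Phi$ we have $P(\varphi^*)$ iff $Z\models\varphi$. Indeed, if $Z\models\varphi$, then $D\to\varphi^*$ holds by logic. If $\varphi\notin\rho\in Z$, then $P(\varphi^*)$ would imply $\Box_m\bar\rho^*$.

Let $\tau=\{\varphi\in\Phi\mid(\varphi^*)^\circ\}$. By 1 and the definition of the translation, $\tau$ is tight over $Z$. By 2, $\tau\cap\Theta=b$. Hence 3 gives $(S\to\bar\tau^*)^\circ$. As $S^\circ$ holds, so does $(\bar\tau^*)^\circ$, which contradicts the definition of $\tau$.

Thus $\mathsf{PA}$ proves the implication, and by (A3) so does $\mathsf{HA}$. The whole argument is an explicit transformation of proofs, justified by inductions on formulas and derivations, so it can be carried out in $\mathsf{PA}$. $\dashv$

## 4 States

In this section we isolate the finite structure that every realization induces. For a set of types $X$, let $b_X$ be the set of boxed formulas that belong to all types in $X$. By recursion on its size, $X$ is called a *state* if:

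- **(S1)** for every $Z\subseteq X$ some $\tau\in X$ with $b(\tau)=b_X$ is tight over $Z$;
- **(S2)** every $\tau\in X$ is tight over $\{\rho\in X\mid\rho\supsetneq\tau\}$;
- **(S3)** every $\tau\in X$ with $b(\tau)\neq b_X$ belongs to a state $Y\subsetneq X$ with $b_Y=b(\tau)$;
- **(S4)** for every $\Box\varphi\in\mathrm{Bx}\setminus b_X$ there is a state $Y\subsetneq X$ with $b_Y\supsetneq b_X$, $Y\models b_X^-$ and $Y\not\models\varphi$.

States are nonempty by (S1), and they can be computed from $\Phi$. A state $X$ is *reflexive* if $X\models b_X^-$. By (S4), a reflexive state satisfies

$$\Box\varphi\in b_X\quad\text{iff}\quad X\models\varphi\qquad(\Box\varphi\in\mathrm{Bx}).\tag{3}$$

For any set of types $X$ put

$$\varepsilon_X=\bigwedge_{\tau\notin X}\Box\bar\tau,\qquad\eta_X=\bigvee_{\tau\in X}\Box\bar\tau .$$

**Lemma 3.** Let $b\subseteq\mathrm{Bx}$.

1. Let $X$ be a set of types and $\Box\varphi\in\mathrm{Bx}\setminus b$. If there is no state $Y\subseteq X$ with $b_Y\supsetneq b$, $Y\models b^-$ and $Y\not\models\varphi$, then $\bigwedge b\wedge\varepsilon_X\to\Box\varphi$ belongs to $\mathsf H$.
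2. For every realization, $\mathsf{PA}$ proves: if $S$ is a $\Sigma_1$-sentence, $\tau\in X(S)$ and $b(\tau)=b$, then there is a state $Y$ with $\tau\in Y\subseteq X(S)$ and $b_Y=b$.

**Proof** We assume both statements for all proper supersets of $b$. Fix a realization.

1\. Reason in $\mathsf{PA}$ and suppose $(\bigwedge b)^*$, $\varepsilon_X^*$ and $\neg\Box\varphi^*$. Let $S=(\bigwedge b\wedge\Box\varphi)^*$. The sentence $(\bigwedge b)^*$ is provable by (A1), so Löb's theorem gives $\mathsf{HA}\nvdash S\to\varphi^*$. By (1) some $\tau\in X(S)$ omits $\varphi$.

All types in $X(S)$ contain $b\cup\{\Box\varphi\}$. They also contain $b^-$, since the realizations of these formulas are provable. Moreover $X(S)\subseteq X$, by $\varepsilon_X^*$. Statement 2 for $b(\tau)$ now yields a state of the excluded kind.

2\. Reason in $\mathsf{PA}$. Choose a $\Sigma_1$-sentence $T$ with $\tau\in X(T)\subseteq X(S)$ for which $Y=X(T)$ has the least size. Adding the conjunct $(\bigwedge b)^*$ to $T$ does not remove $\tau$, so we may assume that $T$ implies it. Then $b_Y=b$. Condition (S2) is Lemma 1, and (S3) follows from statement 2 for larger box parts.

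Suppose (S1) fails for $Z\subseteq Y$. By Lemma 2 with $\Theta=\mathrm{Bx}$ there is an $m$ such that

$$\mathsf{HA}\vdash T\to(\textstyle\bigvee(\mathrm{Bx}\setminus b))^*\vee\bigvee_{\rho\in Z}\Box_m\bar\rho^*.$$

The first disjunct implies $\bar\tau^*$. As $\tau\in X(T)$, it follows that $\tau\in X(T\wedge\Box_m\bar\rho^*)$ for some $\rho\in Z$. By (A2) this subset of $Y$ does not contain $\rho$, contrary to the choice of $T$.

Suppose (S4) fails for $\Box\varphi$. Statement 1 provides actual proofs for each of the finitely many pairs $(Y,\Box\varphi)$ to which it applies, so we may use it inside $\mathsf{PA}$. It gives $\mathsf{HA}\vdash T\wedge\varepsilon_Y^*\to\Box\varphi^*$. For $\rho\notin Y$ we have $\mathsf{HA}\vdash T\to\bar\rho^*$, and hence $\mathsf{HA}\vdash T\to\Box\bar\rho^*$ by (A1). Thus $T$ provably implies $\varepsilon_Y^*$, and therefore $\Box\varphi^*$. Since $\Box\varphi\notin\tau$, this contradicts $\tau\in X(T)$. $\dashv$

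Call $b\subseteq\mathrm{Bx}$ *realizable* if for every $\Box\varphi\in\mathrm{Bx}\setminus b$ there is a state $Y$ with $Y\models b^-$ and $Y\not\models\varphi$.

**Lemma 4.** The following formulas belong to $\mathsf H$:

1. $\bigwedge b\to\bigvee(\mathrm{Bx}\setminus b)$, if $b$ is not realizable;
2. $\varepsilon_X\to\Box\eta_X$, if $X$ is not a reflexive state;
3. $\varepsilon_X\to\Box^N\bot$, if no subset of $X$ is a reflexive state.

**Proof** 1. Apply Lemma 3(1) to the set of all types.

2\. Fix a realization and reason in $\mathsf{PA}$. We assume $\varepsilon_X^*$ and $\neg\Box\eta_X^*$, and show that $X$ is a reflexive state. If $\bar\tau^*$ were provable for some $\tau\in X$, then so would be $\eta_X^*$. Hence $X=X(\top)$. Let $b$ consist of the formulas in $\mathrm{Bx}$ whose realization is true. By (2), $\Box\varphi\in b$ iff $X\models\varphi$.

Suppose that for some $Z\subseteq X$ no type in $X$ with box part $b$ is tight over $Z$. As $(\bigwedge b)^*$ is provable, Lemma 2 gives

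$$\mathsf{HA}\vdash(\textstyle\bigvee(\mathrm{Bx}\setminus b))^*\vee\bigvee_{\rho\in Z}\Box_m\bar\rho^*.$$

Every disjunct provably implies $\eta_X^*$. This is clear for $\Box_m\bar\rho^*$. For $\Box\varphi\notin b$ it follows from (2), because some type in $X$ omits $\varphi$. So $\eta_X^*$ is provable, a contradiction.

Taking $Z=X$ we see that the least element of $X$ has box part $b$. Thus $b_X=b$ and (S1) holds. Conditions (S2), (S3) and (S4) follow from Lemmas 1, 3(2) and 3(1), respectively. Finally, $X\models b^-$.

3\. By 2 and $\varepsilon_X\to\Box\varepsilon_X$, the logic $\mathsf H$ contains $\varepsilon_X\to\Box\bigvee_{\tau\in X}\varepsilon_{X\setminus\{\tau\}}$. Induction on $|X|$ gives $\varepsilon_X\to\Box^{|X|+1}\bot$, and $|X|+1\le N$. $\dashv$

## 5 Realizations

We now turn states into arithmetical realizations. All realizations needed later come from the single construction in this section.

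### 5.1 Frames

A *point* is a pair $y=(X_y,\tau_y)$ of a state $X_y$ and a type $\tau_y\in X_y$ with $b(\tau_y)=b_{X_y}$. By (S3), for every type $\rho$ in a state $Y$ there is a point $(Y',\rho)$ with $Y'\subseteq Y$.

A *frame* is given by a set $b_0\subseteq\mathrm{Bx}$, a family $\mathcal F$ of reflexive states $X$ with $X\models b_0^-$, and a function $g$ described below. Let $V$ be the set of all points $y$ with $X_y\models b_0^-$, and let $W=\{0\}\cup\mathcal F\cup V$. For $w\in\mathcal F$ put $X_w=w$, and for $w\ne0$ put $b_w=b_{X_w}$.

We partially order $W$. The element $0$ is least. For $w,u\neq0$, let $w\le u$ iff $X_u\subseteq X_w$ and one of the following holds:

- $w\in\mathcal F$;
- $w,u\in V$, and $b_w\neq b_u$ or $\tau_w\subseteq\tau_u$.

Thus $V$ is upward closed, and $0\neq w\le u$ implies $b_w\subseteq b_u$. Let $wRy$ iff $y\in V$, $w<y$ and, in case $w\in V$, also $b_w\ne b_y$ and $X_y\models b_w^-$. It is immediate that

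$$w\le w'Ry\le y'\quad\text{implies}\quad wRy'.\tag{4}$$

Finally, $g:\omega\to\{0\}\cup\mathcal F$ is a primitive recursive function with $g(0)=0$ that is monotone, provably in $\mathsf{HA}$.

### 5.2 The Solovay function

By the recursion theorem we define a primitive recursive $h:\omega\to W$ that refers to the sentences

$$S_x=\exists n\,(h(n)\ge x),\qquad M_x=S_x\to\bigvee_{y>x}S_y\qquad(x\in W).$$

Use a coding of triples in which each triple has infinitely many codes. Put $h(0)=0$. Suppose that $n$ codes $(y,r,\pi)$, where $r\le n$, $\pi$ is a proof of $M_y$ in $\mathsf{HA}_r$, $h(n)<y$ and $h(r)Ry$. Then $h(n+1)=y$, and we say that $h$ *jumps* to $y$. In all other cases, $h(n+1)=h(n)$ if $h(n)\in V$, and $h(n+1)=g(n+1)$ if $h(n)\notin V$.

$\mathsf{HA}$ proves that $h$ is monotone and agrees with $g$ as long as it is outside $V$. $\mathsf{PA}$ proves that $h$ has a limit $\ell$, and that $M_x$ is equivalent to $\ell\neq x$.

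Introduce propositional variables $s_x$ for $x\in W$, and let $\mathrm{Ax}$ be the conjunction of the formulas

$$s_0,\qquad s_y\to s_x\ \ (x\le y),\qquad s_x\wedge s_y\to\bigvee\{s_z\mid z\ge x,\ z\ge y\}.$$

$\mathsf{HA}$ proves $\mathrm{Ax}$ when $S_x$ is substituted for $s_x$. In a Kripke model of $\mathrm{Ax}$ each node $k$ has a *label* $w(k)\in W$ such that $k\Vdash s_x$ iff $x\le w(k)$. We put $s_+=\bigvee_{x\ne0}s_x$ and $s_V=\bigvee_{x\in V}s_x$, and define $S_+$ and $S_V$ likewise.

**Lemma 5.** $\mathsf{PA}$ proves the following.

1. If $\ell=w$ and $wRx$, then $\mathsf{HA}\nvdash M_x$.
2. If $\ell=w\in V$, then $\mathsf{HA}\vdash\bigvee_{wRy}S_y$.
3. If $\ell=w$, $wRx$ and $x<y$, then $\mathsf{HA}\vdash\Box_rM_y\to M_x$ for all $r$.

Moreover, $\mathsf{HA}\vdash S_V\to\Box^N\bot$.

**Proof** Reason in $\mathsf{PA}$ with $\ell=w$, and choose $k$ with $h(k)=w$.

1\. A proof of $M_x$ is a proof in $\mathsf{HA}_r$ for some $r\ge k$. As $h(r)=w$, it would make $h$ jump from $w$ to $x$.

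2\. Since $h$ has jumped to $w$, the sentence $M_w$ is provable. So is $h(k)=w$. Hence the following argument is available in $\mathsf{PA}$. We have $\ell=y$ for some $y>w$, and $h$ jumped to $y$ on a proof of $M_y$ in some $\mathsf{HA}_r$ with $h(r)Ry$. As $M_y$ is false, (A2) for $\mathsf{HA}_k$ gives $r>k$. Therefore $w\le h(r)$, and $wRy$ by (4).

3\. We may assume $r\ge k$. Then $h(r)=w$ is provable, and $wRy$ by (4). So $\mathsf{PA}$ proves that if $\Box_rM_y$ and $\ell=x$, then $h$ jumps from $x$ to $y$, which is absurd. Now apply (A3).

For the last claim, let $d(w)=|\mathrm{Bx}\setminus b_w|$ for $w\in V$. This number does not increase along $\le$ and decreases along $R$. By 2 and induction on $d(w)$ we obtain $\mathsf{HA}\vdash S_w\to\Box^{d(w)+1}\bot$. $\dashv$

**Lemma 6.** Let $K$ be a finite rooted Kripke model of $\mathrm{Ax}$ whose labels are all $R$-successors of $w$. If a formula $\delta(\vec s)$ is not forced at its root, then $\mathsf{PA}\vdash\ell=w\to\neg\Box\delta(\vec S)$.

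**Proof** In this proof, types are taken over the set consisting of the subformulas of $\delta$ and all $s_x$, and $s_x$ is realized by $S_x$. Let $\tau_k$ be the type of the node $k$ and $E_k$ the realization of $\bar\tau_k$. Reason in $\mathsf{PA}$ with $\ell=w$. We show by downward induction on $k$ that

$$\mathsf{HA}\vdash\Box_mE_k\to M_{w(k)}\quad\text{for all }m.\tag{5}$$

Let $x=w(k)$. First observe that $\mathsf{HA}\vdash\Box_nE_l\to M_x$ for all $l>k$ and all $n$. If $w(l)=x$, this is the induction hypothesis. If $w(l)=y>x$, then some $\mathsf{HA}_r$ proves $\Box_nE_l\to M_y$. By (A1), $\mathsf{HA}\vdash\Box_nE_l\to\Box_rM_y$, and Lemma 5(3) applies.

The type $\tau_k$ is the only one that is tight over $\{\tau_l\mid l>k\}$ and has the atoms $\{s_y\mid y\le x\}$. By (A2), $\mathsf{HA}\vdash\Box_mE_k\to E_k$. So Lemma 2 gives an $n$ with

$$\mathsf{HA}\vdash\Box_mE_k\wedge S_x\to\bigvee_{y\not\le x}S_y\vee\bigvee_{l>k}\Box_nE_l.$$

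Each disjunct implies $M_x$, by $\mathrm{Ax}$ or by the observation. This proves (5).

If $\delta(\vec S)$ were provable, then so would be $E_k$ for the root $k$. By (A1) and (5), $M_{w(k)}$ would be provable, contradicting Lemma 5(1). $\dashv$

### 5.3 Valuations

The next lemma shows that certain recursions on finite Kripke models can be expressed by formulas. Fix a finite set $\mathrm{At}$ of variables. A *colour* is a pair $(a,\tau)$ of a set $a\subseteq\mathrm{At}$ and a type $\tau$. Colours are ordered by inclusion in both components. A *rule* is a function $G$ that maps each $a\subseteq\mathrm{At}$ and each set of colours $\mathcal Z$ to a colour with first component $a$, in such a way that

$$G(a,\mathcal Z)=(a,\tau)\quad\text{whenever }(a,\tau)\text{ is the least element of }\mathcal Z.\tag{6}$$

A rule colours any finite Kripke model from the top down by $c(k)=G(a(k),\mathcal Z(k))$. Here $a(k)$ is the set of variables forced at $k$, and $\mathcal Z(k)$ is the set of colours of the proper successors of $k$.

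**Lemma 7 (Definability).** For every rule and every set $\mathcal C$ of colours there is a formula $E_{\mathcal C}$ with the following property. In every finite model on which $c$ is monotone, $k\Vdash E_{\mathcal C}$ iff $c(l)\in\mathcal C$ for all $l\ge k$.

**Proof** We use induction on $|\mathcal C|$. If $\mathcal C$ has no least element, take the disjunction over $d\in\mathcal C$ of the formulas for $\{d'\in\mathcal C\mid d'\ge d\}$. This includes the case $\mathcal C=\varnothing$.

Suppose that $\mathcal C$ has a least element $e=(a,\tau)$. Put $\mathcal C'=\mathcal C\setminus\{e\}$ and $E=E_{\mathcal C'}$. For $d\in\mathcal C'$ let $D_d=E\to E_{\mathcal C'\setminus\{d\}}$. Let $\Sigma$ consist of $\mathrm{At}$ and the formulas $D_d$. The *profile* of a node is the set of formulas in $\Sigma$ that it forces.

Call a node *critical* if it does not force $E$ while all its proper successors do. For critical $l$ we have $\mathcal Z(l)=\{d\in\mathcal C'\mid l\nVdash D_d\}$. So the colour of a critical node is a function $e_\pi$ of its profile $\pi$. For $\pi\subseteq\Sigma$ put

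$$J_\pi=\textstyle\big(\bigwedge\pi\wedge(\bigvee(\Sigma\setminus\pi)\to E)\big)\to E.$$

A critical node with profile $\pi$ forces the antecedent of $J_\pi$ but not $E$. Conversely, if a node forces the antecedent but not $E$, then a maximal node above it that does not force $E$ is critical and has profile $\pi$. Thus $k\Vdash J_\pi$ iff no critical $l\ge k$ has profile $\pi$. Define

$$E_{\mathcal C}=\textstyle\bigwedge a\wedge\big(\bigvee(\mathrm{At}\setminus a)\to E\big)\wedge\bigwedge\{J_\pi\mid e_\pi\neq e\}.$$

Suppose that $c(l)\in\mathcal C$ for all $l\ge k$. Then $k$ forces $\bigwedge a$, and by monotonicity each $l\ge k$ that does not force $E$ has colour $e$. Hence $k\Vdash E_{\mathcal C}$.

Conversely, let $k\Vdash E_{\mathcal C}$. We show by downward induction that each $l\ge k$ that does not force $E$ has colour $e$. The first two conjuncts give $a(l)=a$. If $l$ is critical, the last conjunct gives $c(l)=e$. If not, then $e\in\mathcal Z(l)\subseteq\mathcal C$ by the induction hypothesis, and (6) applies. $\dashv$

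Now let $\mathrm{At}$ consist of the variables $s_x$ and new variables $q_p$ for $p\in\mathrm{Var}$. A *labelled model* is a finite Kripke model of $\mathrm{Ax}\wedge s_+$. For $\Box\psi\in\mathrm{Bx}$ put

$$\sigma_{\Box\psi}=\bigvee\{s_w\mid w\ne0,\ \Box\psi\in b_w\}.$$

This formula is forced at $k$ iff $\Box\psi\in b_{w(k)}$. Given formulas $\theta_p$, let $\varphi[\theta]$ be obtained from $\varphi$ by replacing each outermost $\Box\psi$ by $\sigma_{\Box\psi}$, and each remaining variable $p$ by $\theta_p$. In $\varphi[q]$ the variables $q_p$ are used in place of the $\theta_p$.

**Lemma 8.** There are formulas $\theta_p$ such that the types $f(k)=\{\varphi\in\Phi\mid k\Vdash\varphi[\theta]\}$ have the following properties.

1. In every labelled model, $f(k)\in X_{w(k)}$ for all $k$.
2. For every $y\in V$ there is a labelled model that forces all $q_p$ and whose root $k$ satisfies $w(k)=y$ and $f(k)=\tau_y$.
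3. Suppose that in a labelled model all labels are in $\mathcal F$, and $t(k)=\{\varphi\in\Phi\mid k\Vdash\varphi[q]\}$ belongs to $X_{w(k)}$ for all $k$. Then the model forces $\theta_p\leftrightarrow q_p$ for all $p$.

**Proof** We define a rule $G$. Let $a\subseteq\mathrm{At}$ determine a label $w\neq0$. Its *preferred variables* are $\tau_w\cap\mathrm{Var}$ if $w\in V$, and $\{p\mid q_p\in a\}$ if $w\in\mathcal F$. Given $\mathcal Z$, let $Z$ be the set of types that occur in it. A *candidate* is a type in $X_w$ with box part $b_w$ that is tight over $Z$. The type in $G(a,\mathcal Z)$ is given by the first of the following clauses that applies.

- (a) If $\mathcal Z$ has a least element of the form $(a,\tau)$, take $\tau$.
- (b) If some candidate contains exactly the preferred variables, take that candidate.
- (c) Take the first candidate in some fixed order.

In all remaining cases $G$ is arbitrary subject to (6).

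By downward induction, the type in the colour of a node $k$ of a labelled model is a candidate. Indeed, $Z\subseteq X_{w(k)}$ by the induction hypothesis, so candidates exist by (S1). In case (a), $\tau$ is the least element of $Z$ and was a candidate at a higher node with the same label. A least element of $Z$ that is tight over some set is also tight over $Z$, so $\tau$ is a candidate at $k$.

In particular, $c$ is monotone. Let $\theta_p=E_{\mathcal C}$, where $\mathcal C$ is the set of colours whose type contains $p$. The type in $c(k)$ then has the same atoms as $f(k)$. By tightness and downward induction the two types are equal. This proves 1.

For 2 we use downward induction on $\tau_y$. For each $\rho\in X_y$ with $\rho\supsetneq\tau_y$ there is a point $(Y,\rho)>y$. Take the disjoint union of the models for these points, and add a root with label $y$ that forces all $q_p$. At the root, $Z=\{\rho\in X_y\mid\rho\supsetneq\tau_y\}$. Clause (a) does not apply, because all other labels are greater than $y$. By (S2), clause (b) selects $\tau_y$.

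For 3 we show $f(k)=t(k)$ by downward induction. By the induction hypothesis $t(k)$ is a candidate, and it contains exactly the preferred variables. If (a) applies, then $f(k)=t(l)$ for some $l>k$ with $a(l)=a(k)$. In that case $f(k)$ and $t(k)$ are candidates with the same atoms, and so they are equal. Otherwise (b) selects $t(k)$. $\dashv$

### 5.4 The realization of a frame

Fix a frame, a set $v\subseteq\mathrm{Var}$ and sentences $C_p$ for $p\in\mathrm{Var}$. Let $\ddagger$ substitute $S_x$ for $s_x$ and $C_p\vee S_V$ for $q_p$. Define

$$p^*=S_+\to\theta_p^\ddagger\quad(p\in v),\qquad\qquad p^*=S_+\wedge\theta_p^\ddagger\quad(p\notin v).$$

When $v$ or the $C_p$ are not specified below, they can be chosen arbitrarily.

**Lemma 9 (Realization).** For $\varphi\in\Phi$ the following hold.

1. $\mathsf{HA}\vdash S_+\to(\varphi^*\leftrightarrow\varphi[\theta]^\ddagger)$.
2. If $w\neq0$ and $X_w\models\varphi$, then $\mathsf{HA}\vdash S_w\to\varphi^*$.
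3. If $wRy$ and $\varphi\notin\tau_y$, then $\mathsf{PA}\vdash\ell=w\to\neg\Box\varphi^*$.
4. Let $b_0$ be realizable. Then $\mathsf{HA}\vdash S_+\to\psi^*$ for $\Box\psi\in b_0$, and $\mathsf{HA}\vdash\Box\psi^*\to S_+$ for $\Box\psi\in\mathrm{Bx}\setminus b_0$. Hence $\mathsf{HA}+\neg S_++\Box S_+$ proves the realizations of the atoms in $v\cup b_0$ and refutes those of the other atoms.

**Proof** We first show that 1 for a formula $\varphi$ implies 2 and 3 for $\varphi$. In case 2, Lemma 8(1) and the finite model property give $\mathsf{IPC}\vdash\mathrm{Ax}\wedge s_w\to\varphi[\theta]$, and we apply $\ddagger$. In case 3, let $\delta$ be $s_V\to\varphi[\theta]$ with $\top$ substituted for all $q_p$. It fails at the root of the model that Lemma 8(2) gives for $y$. The labels of that model are $R$-successors of $w$ by (4). By 1 we have $\mathsf{HA}\vdash\varphi^*\to\delta(\vec S)$, so Lemma 6 applies.

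Now we prove 1 by induction on $\varphi$. Only the case $\Box\psi$ needs an argument. As $S_+$, $\Box\psi^*$ and $\sigma_{\Box\psi}^\ddagger$ are all $\Sigma_1$, it suffices to show in $\mathsf{PA}$ that if $\ell=w\ne0$, then $\Box\psi^*$ holds iff $\Box\psi\in b_w$.

Let $\Box\psi\in b_w$. If $w\in V$, then $X_y\models\psi$ whenever $wRy$, so Lemma 5(2) and 2 give $\Box\psi^*$. If $w\in\mathcal F$, then $X_w\models\psi$ by reflexivity, and $S_w$ is provable by (A1). Again 2 gives $\Box\psi^*$.

Let $\Box\psi\notin b_w$. Condition (S4) for $X_w$ provides a state $Y$ and a type $\rho\in Y$ that omits $\psi$. A point $y=(Y',\rho)$ with $Y'\subseteq Y$ satisfies $wRy$. So 3 gives $\neg\Box\psi^*$.

The first claim in 4 follows from 2, as $X_w\models b_0^-$ for all $w\neq0$. For the second, realizability provides a point $y\in V$ with $\psi\notin\tau_y$, and we apply 3 with $w=0$. The last claim follows from these two and the definition of $p^*$. $\dashv$

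**Remark 1.** If $\Phi$ is the set of subformulas of $\varphi$, then $\varphi\in\mathsf H$ iff $X\models\varphi$ for all states $X$. From right to left, use (1) and Lemma 3(2). From left to right, use Lemma 9(3) for the frame with $b_0=\mathcal F=\varnothing$, where $\ell=0$ is true by Lemma 5. This recovers Mojtahedi's theorem that $\mathsf H$ is decidable.

## 6 Reflecting metatheories

Consider nonmodal formulas with two sorts of variables, ordinary variables and *$\Sigma_1$-variables*. An *assignment* $\dagger$ maps the former to sentences and the latter to $\Sigma_1$-sentences. The *propositional logic* $\Lambda(U)$ of a metatheory $U$ consists of the formulas $\delta$ such that $U\vdash\delta^\dagger$ for all assignments. Let $\delta^\Box$ be the result of replacing the $\Sigma_1$-variables in $\delta$ by $\Box r_1,\Box r_2,\dots$ for new variables $r_i$. Put $\Lambda^\Box(U)=\{\delta^\Box\mid\delta\in\Lambda(U)\}$.

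Take a $\Sigma_1$-variable $t_\tau$ for each type $\tau$. For a propositional combination $\varphi$ of formulas in $\Phi$, let $\varphi^\flat$ be the result of replacing each outermost $\Box\psi$ by $\bigwedge\{t_\tau\mid\psi\notin\tau\}$. Define

$$\chi_1=\bigwedge_{X\text{ not a reflexive state}}\Big(\bigwedge_{\tau\notin X}t_\tau\to\bigvee_{\tau\in X}t_\tau\Big),\qquad\chi_2=\bigwedge_\tau(t_\tau\to\bar\tau^\flat).$$

The intended meaning of $t_\tau$ is $\Box\bar\tau$. The next lemma says that any sentences that obey $\chi_1$ and $\chi_2$ can be given this meaning.

**Lemma 10.** For every assignment $\dagger$ there is a realization $*$ such that:

1. $\mathsf{HA}+\neg\Box^N\bot+\chi_1^\dagger\vdash(\Box\psi)^*\leftrightarrow(\Box\psi)^{\flat\dagger}$ for all $\Box\psi\in\mathrm{Bx}$;
2. $\mathsf{HA}+\neg\Box^N\bot+\chi_1^\dagger+\chi_2^\dagger\vdash p^*\leftrightarrow p^\dagger$ for all $p\in\mathrm{Var}$.

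**Proof** Write each $T_\tau=t_\tau^\dagger$ with a single unbounded existential quantifier. Let $Z_n$ be the set of types $\tau$ such that $T_\tau$ has no witness below $n$. Take the frame in which $b_0=\varnothing$ and $\mathcal F$ consists of all reflexive states. Put $g(n+1)=Z_{n+1}$ if this is a reflexive state, and $g(n+1)=g(n)$ otherwise. Let $*$ be its realization with $C_p=p^\dagger$.

Reason in $\mathsf{HA}+\neg\Box^N\bot+\chi_1^\dagger$. By Lemma 5 we have $\neg S_V$, so $h=g$. We claim that for every set of types $X$,

$$\bigwedge_{\tau\notin X}T_\tau\ \leftrightarrow\ \bigvee\{S_Y\mid Y\in\mathcal F,\ Y\subseteq X\}.\tag{7}$$

The right side implies that $Z_n\subseteq X$ for some $n$, and hence the left side. Conversely, the left side gives an $n\ge1$ with $Z_n\subseteq X$. If $Z_n$ is not a reflexive state, then $\chi_1^\dagger$ gives an $n'>n$ with $Z_{n'}\subsetneq Z_n$. After fewer than $N$ repetitions we reach a reflexive state, and $g$ takes this value. This proves (7).

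When $X$ is the set of all types, (7) gives $S_+$. When $X=\{\tau\mid\psi\in\tau\}$, it gives, by (3) and $\neg S_V$,

$$(\Box\psi)^{\flat\dagger}\leftrightarrow\sigma_{\Box\psi}^\ddagger.\tag{8}$$

Statement 1 now follows from Lemma 9(1).

For 2, note that every node $k$ of a labelled model fails to force $\overline{t(k)}[q]$. So Lemma 8(3) and the finite model property give

$$\mathsf{IPC}\vdash\mathrm{Ax}\wedge s_+\wedge\neg s_V\wedge\bigwedge_{Y\in\mathcal F}\bigwedge_{\tau\notin Y}(s_Y\to\bar\tau[q])\to(\theta_p\leftrightarrow q_p).$$

Assume in addition $\chi_2^\dagger$. By $\neg S_V$ we have $q_p^\ddagger\leftrightarrow p^\dagger$. With (8) this yields $\bar\tau[q]^\ddagger\leftrightarrow\bar\tau^{\flat\dagger}$. For $\tau\notin Y$, the sentence $S_Y$ implies $T_\tau$ by (7), and $T_\tau$ implies $\bar\tau^{\flat\dagger}$. Thus the antecedent above holds under $\ddagger$. We conclude that $p^*$, $\theta_p^\ddagger$, $q_p^\ddagger$ and $p^\dagger$ are all equivalent. $\dashv$

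**Theorem 1 (Reduction).** Let $U$ be a reflecting metatheory. Then

$$\mathsf{PL}(U)=\mathsf H+(\Box p\to p)+\Lambda^\Box(U).$$

Moreover, for every modal $\varphi$, with $\Phi$ its set of subformulas, and for every two-sorted $\delta$,

$$\varphi\in\mathsf{PL}(U)\ \text{ iff }\ (\chi_1\wedge\chi_2\to\varphi^\flat)\in\Lambda(U),\qquad\quad\delta\in\Lambda(U)\ \text{ iff }\ \delta^\Box\in\mathsf{PL}(U).$$

**Proof** Let $\mathsf L=\mathsf H+(\Box p\to p)+\Lambda^\Box(U)$. Clearly $\mathsf L\subseteq\mathsf{PL}(U)$.

Suppose $\varphi\in\mathsf{PL}(U)$. Given an assignment $\dagger$, take $*$ as in Lemma 10. The theory $U$ proves $\varphi^*$ and, by reflection, $\neg\Box^N\bot$. So it proves $(\chi_1\wedge\chi_2\to\varphi^\flat)^\dagger$. Hence $\chi_1\wedge\chi_2\to\varphi^\flat$ belongs to $\Lambda(U)$.

Next suppose that this formula belongs to $\Lambda(U)$, and substitute $\Box\bar\tau$ for $t_\tau$. The result is in $\mathsf L$. By (2), the substitution turns $\varphi^\flat$ and $\bar\tau^\flat$ into formulas equivalent in $\mathsf H$ to $\varphi$ and $\bar\tau$. So the conjuncts of $\chi_2$ become equivalent to instances of reflection. The conjuncts of $\chi_1$ become $\varepsilon_X\to\eta_X$, which follows from Lemma 4(2) and reflection. Thus $\varphi\in\mathsf L$. This proves the equation and the first equivalence.

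The second equivalence holds because $U\vdash S\leftrightarrow\Box S$ for every $\Sigma_1$-sentence $S$. $\dashv$

So for reflecting metatheories, $\mathsf{PL}(U)\subseteq\mathsf{PL}(U')$ iff $\Lambda(U)\subseteq\Lambda(U')$. Also, $\mathsf{PL}(U)$ is decidable iff $\Lambda(U)$ is.

Say that $U$ has the *$\Sigma_1$ de Jongh property* if every nontheorem of $\mathsf{IPC}$ has a $\Sigma_1$-substitution instance that $U$ does not prove. Equivalently, $\Lambda(U)=\mathsf{IPC}$. Smoryński (1973) proved that $\mathsf{HA}+\mathrm{RFN}(\mathsf{HA})$, the extension of $\mathsf{HA}$ by its uniform reflection principle, has this property; see also the historical overview in de Jongh, Verbrugge and Visser (2011). Theorem 1 therefore gives the following.

**Corollary 1.** The logic $\mathsf H+(\Box p\to p)$ is decidable, and it is the provability logic of $\mathsf{HA}$ relative to $\mathsf{HA}+\mathrm{RFN}(\mathsf{HA})$. A reflecting metatheory yields this logic iff it has the $\Sigma_1$ de Jongh property.

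## 7 Classical metatheories

Let $\mathsf{HC}=\mathsf H+(p\vee\neg p)$ and $F_n=\Box^{n+1}\bot\to\Box^n\bot$. We use four sets of formulas of increasing strength:

$$\Gamma_0=\varnothing,\qquad\Gamma_1=\Big\{\Box\bigvee_{j<k}\Box p_j\to\bigvee_{j<k}\Box p_j\ \Big|\ k\ge0\Big\},\qquad\Gamma_2=\{\Box p\to p\},\qquad\Gamma_3=\{\bot\}.$$

First we show that over a classical metatheory every modal schema is equivalent to one built from these ingredients. The classification then follows by bookkeeping.

### 7.1 Normal forms

For $v\subseteq\mathrm{Var}$ and $b\subseteq\mathrm{Bx}$, let $[v,b]$ be the set of formulas in $\Phi$ that are classically true when exactly the atoms in $v\cup b$ are true. Call $(v,b)$ a *refutation* of $\varphi\in\Phi$ if $\varphi\notin[v,b]$. Note that a theory that proves the realizations of the atoms in $v\cup b$, and refutes the others, then refutes $\varphi^*$.

Given $\varphi$, let $\Phi$ be its set of subformulas, with $N$ as before. The *index* $i_\varphi$ is given by the first clause that applies:

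- $i_\varphi=3$ if there are a refutation $(v,b)$ and a reflexive state $X$ with $b=b_X$ and $[v,b]\in X$;
- $i_\varphi=2$ if there are a refutation $(v,b)$ and a reflexive state $X$ with $b=b_X$;
- $i_\varphi=1$ if there are a refutation $(v,b)$ with $b$ realizable and a reflexive state $X$ with $X\models b^-$;
- $i_\varphi=0$ otherwise.

Let $\Phi'=\Phi\cup\{\Box^k\bot\mid k\le N\}$. Let $\alpha_\varphi$ be the set of $n<N$ such that, over $\Phi'$, the formula $\varphi$ has a refutation $(v,b)$ with $b$ realizable, $\Box^{n+1}\bot\in b$ and $\Box^n\bot\notin b$. All these data are computable from $\varphi$. Put

$$\Delta_\varphi=\{F_n\mid n\in\alpha_\varphi\}\cup\{\Box^N\bot\vee\xi\mid\xi\in\Gamma_{i_\varphi}\}.$$

**Theorem 2 (Normal form).** For every formula $\varphi$:

1. $\varphi\in\mathsf{HC}+\Delta_\varphi$;
2. if $U$ is classical and $\varphi\in\mathsf{PL}(U)$, then $\Delta_\varphi\subseteq\mathsf{PL}(U)$.

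**Proof** 1. Suppose not. Then some Boolean valuation $e$ of all variables and boxed formulas satisfies $\mathsf{HC}+\Delta_\varphi$ and falsifies $\varphi$. Its restrictions to $\Phi$ and to $\Phi'$ are refutations of $\varphi$, and their box parts are realizable by Lemma 4(1).

If $e$ satisfies $\Box^N\bot$, then it falsifies $F_n$ for some $n<N$. The restriction to $\Phi'$ shows that $n\in\alpha_\varphi$, a contradiction. So $e$ falsifies $\Box^N\bot$, and therefore satisfies all instances of $\Gamma_{i_\varphi}$. In particular $i_\varphi\neq3$.

Let $(v,b)$ be the restriction of $e$ to $\Phi$, and let $X$ be the set of types $\tau$ such that $e$ falsifies $\Box\bar\tau$. Then $e$ satisfies $\varepsilon_X$ and falsifies $\eta_X$. By (2), $\Box\psi\in b$ iff $X\models\psi$. By Lemma 4(3), $X$ includes a reflexive state, and so $i_\varphi\ge1$.

Hence $e$ satisfies $\Box\eta_X\to\eta_X$. By Lemma 4(2), $X$ is itself a reflexive state, and $b=b_X$ by (3). Thus $i_\varphi=2$, and $e$ satisfies reflection. For $\tau=[v,b]$ the valuation falsifies $\bar\tau$, and therefore $\Box\bar\tau$. So $[v,b]\in X$ and $i_\varphi=3$, a contradiction.

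2\. Let $n\in\alpha_\varphi$, as witnessed by $(v,b)$. Over $\Phi'$, take the frame with $b_0=b$ and $\mathcal F=\varnothing$, and its realization for $v$. Lemma 9(4) gives $\mathsf{HA}\vdash S_+\leftrightarrow\Box^n\bot$. By the same lemma, $\mathsf{HA}\vdash\neg\Box^n\bot\wedge\Box^{n+1}\bot\to\neg\varphi^*$. As $U$ is classical and proves $\varphi^*$, it proves $F_n$.

It remains to treat the positive indices. Let $(v,b)$ and $X$ witness the value of $i_\varphi$.

*Index 1.* Let $S$ be any $\Sigma_1$-sentence. Take the frame with $b_0=b$ and $\mathcal F=\{X\}$, where $g(n)=X$ if $S$ has a witness below $n$, and $g(n)=0$ otherwise. Let $*$ be its realization for $v$. Then $\mathsf{HA}$ proves $S\to S_+$ and $S_+\to S\vee S_V$. By Lemma 5,

$$\mathsf{HA}\vdash\neg\Box^N\bot\wedge\Box S\wedge\neg S\to\neg S_+\wedge\Box S_+.$$

By Lemma 9(4) the consequent refutes $\varphi^*$. Hence $U\vdash\Box^N\bot\vee(\Box S\to S)$. This covers all realizations of $\Gamma_1$.

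*Indices 2 and 3.* Let $t_\tau^\dagger$ be $\bot$ for $\tau\in X$ and $\top$ for $\tau\notin X$. Let $p^\dagger$ be $\top$ for $p\in v$ and $\bot$ for $p\notin v$. The sentences $\chi_1^\dagger$, $\chi_2^\dagger$ and $(\Box\psi)^{\flat\dagger}$ are propositional combinations of $\top$ and $\bot$, so $\mathsf{HA}$ decides them. The first is true, because $X$ is a reflexive state. The second is true iff $[v,b]\in X$. By (3), the third is true iff $\Box\psi\in b$. Take $*$ as in Lemma 10.

If the index is 3, then $\mathsf{HA}+\neg\Box^N\bot\vdash\neg\varphi^*$. Hence $U\vdash\Box^N\bot$.

If the index is 2, then $\mathsf{HA}+\neg\Box^N\bot$ still decides the realizations of $\mathrm{Bx}$ according to $b$. Given any sentence $C$, define a realization $\#$ by

$$p^\#=C\to p^*\quad(p\in v),\qquad\qquad p^\#=C\wedge p^*\quad(p\notin v).$$

Induction on $\psi\in\Phi$ shows that $\mathsf{HA}\vdash C\wedge\Box C\to(\psi^\#\leftrightarrow\psi^*)$. Hence $\mathsf{HA}\vdash\Box C\to(\Box\psi^\#\leftrightarrow\Box\psi^*)$. Under $\neg C$ the sentences $p^\#$ are decided according to $v$. Thus

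$$\mathsf{HA}\vdash\neg\Box^N\bot\wedge\Box C\wedge\neg C\to\neg\varphi^\#,$$

and so $U\vdash\Box^N\bot\vee(\Box C\to C)$. $\dashv$

### 7.2 Classification

For cofinite $\alpha\subseteq\omega$ let $\lambda_\alpha=\bigvee_{n\notin\alpha}\neg F_n$. We define four families of logics, the last three only for cofinite $\alpha$.

| index | logic | axioms over $\mathsf{HC}$ | counterpart for $\mathsf{PA}$ |
|---|---|---|---|
| 0 | $\mathsf{HC}_\alpha$ | $F_n$ for $n\in\alpha$ | $\mathsf{GL}_\alpha$ |
| 1 | $\mathsf{HD}_\alpha$ | $\lambda_\alpha\vee\xi$ for $\xi\in\Gamma_1$ | $\mathsf D_\alpha$ |
| 2 | $\mathsf{HS}_\alpha$ | $\lambda_\alpha\vee(\Box p\to p)$ | $\mathsf S_\alpha$ |
| 3 | $\mathsf{HC}^-_\alpha$ | $\lambda_\alpha$ | $\mathsf{GL}^-_\alpha$ |

The logics in the last column have the same axioms over $\mathsf{GL}$.

The *invariants* of a logic $\mathsf L$ are the set $\alpha=\{n\mid F_n\in\mathsf L\}$ and the largest $i$ such that, for some $k$, $\mathsf L$ contains $\Box^k\bot\vee\xi$ for all $\xi\in\Gamma_i$. The classical classification theorem (Beklemishev, 1990; Artemov and Beklemishev, 2005) says that the provability logics of $\mathsf{PA}$ relative to extensions of $\mathsf{PA}$ are exactly those in the last column. The one in row $i$ with subscript $\alpha$ has invariants $(\alpha,i)$.

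**Theorem 3 (Classification).**

1. The provability logics of $\mathsf{HA}$ relative to classical metatheories are exactly the logics $\mathsf{HC}_\alpha$, $\mathsf{HD}_\alpha$, $\mathsf{HS}_\alpha$ and $\mathsf{HC}^-_\alpha$. These are pairwise distinct.
2. For $U\supseteq\mathsf{PA}$, the provability logics of $\mathsf{HA}$ and of $\mathsf{PA}$ relative to $U$ are counterparts of each other.
3. A formula $\varphi$ belongs to the logic with index $i$ and subscript $\alpha$ iff $\alpha_\varphi\subseteq\alpha$, $i_\varphi\le i$ and, in case $i_\varphi>0$, $\alpha$ contains all $n\ge N$. So this logic is decidable whenever $\alpha$ is.

**Proof** We use three observations about $\mathsf{HC}$.

- (a) Each $F_n$ is an instance of a formula in $\Gamma_1$, and $\Box^k\bot$ implies $F_n$ for $n\ge k$. So if $i>0$, the formulas $\Box^k\bot\vee\xi$ with $\xi\in\Gamma_i$ yield all $F_n$ with $n\ge k$.
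- (b) If $\alpha$ contains all $n\ge k$, then $\lambda_\alpha$ implies $\Box^k\bot$. The converse holds given the $F_n$ with $n\in\alpha$, since $\Box^k\bot$ implies $\bigvee_{n<k}\neg F_n$.
- (c) $\lambda_\alpha$ implies $F_n$ for $n\in\alpha$, since the formulas $\neg F_n$ exclude each other.

Let $U$ be classical and let $(\alpha,i)$ be the invariants of $\mathsf{PL}(U)$. If $i>0$, then $\alpha$ is cofinite by (a). Let $\mathsf L$ be the logic in the table with index $i$ and subscript $\alpha$. By (a) and (b), $\mathsf L\subseteq\mathsf{PL}(U)$.

If $\varphi\in\mathsf{PL}(U)$, then $\Delta_\varphi\subseteq\mathsf{PL}(U)$ by Theorem 2(2). By (a), $\varphi$ then satisfies the condition in 3. If $\varphi$ satisfies that condition, then $\Delta_\varphi\subseteq\mathsf L$ by (a), (b) and (c), and $\varphi\in\mathsf L$ by Theorem 2(1). Hence $\mathsf{PL}(U)=\mathsf L$, and 3 holds for this logic.

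Now let $U\supseteq\mathsf{PA}$. We show that the invariants do not change when $\Box$ is read as provability in $\mathsf{PA}$, written $\Box_{\mathsf{PA}}$. By the formalized version of (A3), the two predicates provably agree on $\Sigma_1$-sentences. In particular they give equivalent readings of $\Box^n\bot$.

If $A^{\mathrm n}$ is the negative translation of $A$, then $\mathsf{PA}$ proves $\Box_{\mathsf{PA}}A\leftrightarrow\Box A^{\mathrm n}$ and $A\leftrightarrow A^{\mathrm n}$. So every $\mathsf{PA}$-instance of $\Gamma_1$ or $\Gamma_2$ is equivalent to an $\mathsf{HA}$-instance. Conversely, $\Box A\to A$ follows from $\Box_{\mathsf{PA}}A\to A$. For $\Gamma_1$ we use the Friedman–Goldfarb–Harrington theorem (see Visser, 2005): for every $\Sigma_1$-sentence $S$ there is a sentence $A$ with $\mathsf{PA}\vdash(S\vee\Box\bot)\leftrightarrow\Box_{\mathsf{PA}}A$. A nonempty disjunction of sentences $\Box B$ is $\Sigma_1$ and follows from $\Box\bot$, so it is equivalent to some $\Box_{\mathsf{PA}}A$. Thus every $\mathsf{HA}$-instance of $\Gamma_1$ is equivalent to a $\mathsf{PA}$-instance.

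This proves 2. By the classical theorem, every pair $(\alpha,i)$ in the table is the pair of invariants of $\mathsf{PL}(U)$ for some $U\supseteq\mathsf{PA}$. Hence all the logics occur and have distinct invariants, which completes the proof of 1 and 3. $\dashv$

By Löb's theorem $\mathsf{PA}$ proves no $F_n$, so its invariants are $(\varnothing,0)$. True arithmetic has invariants $(\omega,2)$. This gives the two cases mentioned in the introduction.

**Corollary 2 (Solovay's second theorem for $\mathsf{HA}$).** The formulas that are true under all realizations form the logic

$$\mathsf H+(p\vee\neg p)+(\Box p\to p).$$

The formulas that are provable in $\mathsf{PA}$ under all realizations form the logic $\mathsf H+(p\vee\neg p)$. Both logics are decidable. A formula belongs to the first iff its index is not 3.

The *provability algebra* of $\mathsf{HA}$ is its Lindenbaum algebra of sentences with the operator $\Box$. A clause $\bigwedge_j(\varphi_j=\top)\to\bigvee_k(\psi_k=\top)$ is valid in this algebra iff $\bigwedge_j\Box\varphi_j\to\bigvee_k\Box\psi_k$ is true under all realizations.

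**Corollary 3.** The universal theory of the provability algebra of $\mathsf{HA}$ is decidable. In particular, it is decidable whether a modal rule, with one or several conclusions, is admissible in $\mathsf{HA}$.

## 8 Conclusion

This paper determines the provability logic of $\mathsf{HA}$ relative to two classes of metatheories. For those that prove reflection, Section 6 reduces it to the propositional logic of the metatheory. For those that prove excluded middle for sentences, Section 7 gives a complete list, and that list has the same shape as the one for $\mathsf{PA}$. Both results cover true arithmetic. They show that, over $\mathsf H$ and classical logic, reflection accounts for every true modal principle about provability in $\mathsf{HA}$, including the disjunction property.

Two questions remain. Theorem 1 identifies the provability logics that contain reflection with the two-sorted propositional logics of reflecting theories, but it does not say which two-sorted logics occur. And neither theorem covers metatheories that lack both reflection and excluded middle. In such a metatheory reflection can hold at some nodes of a Kripke model and fail at others, and we do not know whether a normal form like that of Theorem 2 exists there.
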